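\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{{\tilde\alpha}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{Tensile minimal surfaces of every topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A uniformly stretched membrane edged by flexible cables is a minimal surface bounded by asymptotic arcs of constant curvature. Boutillier, Hauswirth and Rodr\'iguez recently found two embedded families of genus zero in which these arcs meet at cusps. We show that there is no topological restriction on such surfaces.

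For all $g\geq0$, $k\geq2$ and $m_1,\dots,m_k\geq3$, we construct embedded examples of genus $g$ with $k$ boundary components, the $j$-th of which has exactly $m_j$ cusps. In particular, six cusps are enough for any genus.

We also prove that every non-planar compact minimal surface with boundary, orientable or not, can be approximated in the $C^1$ sense by surfaces of this kind. It follows that every compact connected smooth surface with non-empty boundary in $\R^3$ is isotopic to an embedded one.
\end{abstract}

\maketitle

\section{Introduction}

A tensile roof is usually held at a few anchor points and edged by cables running from one anchor to the next. Frei Otto and his collaborators explored the resulting shapes with soap films spanning threads~\cite{IL18}. This paper asks which topologies such a structure can have, and how many anchors it needs.

\medskip
\paragraph{\textbf{Tensile surfaces}}
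In equilibrium the film is minimal, and the curvature vector of a thread is a positive constant multiple of the outer unit conormal $\nu$ of the film \cite[Chapter~5]{DHT}. In particular the thread is an asymptotic line of constant curvature.

Let $\Sigma$ be a compact connected surface with non-empty boundary, and let $V\subset\partial\Sigma$ be finite. We call a continuous map $X:\Sigma\to\R^3$ a \emph{tensile minimal surface} if:
\begin{enumerate}
\item[(a)] $X$ is a minimal immersion of $\Sigma\setminus V$, smooth up to the boundary;
\item[(b)] for one constant $\kappa>0$, each component of $\partial\Sigma\setminus V$ has finite length and curvature vector $\kappa\nu$;
\item[(c)] each $v\in V$ is a \emph{cusp}: the tangent plane at $p$ and the unit vector in the direction of $X(p)-X(v)$ both have limits as $p\to v$.
\end{enumerate}
Thus consecutive threads are tangent and enclose a corner of angle zero. The surface is \emph{embedded} if $X$ is injective. It has \emph{type} $(g;m_1,\dots,m_k)$ if it is orientable of genus $g$ and its boundary components carry $m_1,\dots,m_k$ cusps.

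\medskip
\paragraph{\textbf{Known examples}}
The variational existence theory for threads, due to Alt~\cite{Alt} and Ecker~\cite{Ecker}, does not provide embedded solutions of prescribed topology. Boutillier, Hauswirth and Rodr\'iguez \cite[Theorems~1.1 and~1.2]{BHR} obtained embedded solutions by conjugating disks with a free boundary on a sphere. Their tensile catenoids have type $(0;m,m)$ with $m\geq3$, and their tensile $k$-noids have type $(0;4,\dots,4)$ with $k\geq3$. We know of no earlier embedded example of positive genus, and of no non-orientable one.

Our first theorem allows the genus, the number of boundary components and the numbers of cusps to be chosen independently.

\begin{theorem}\label{th:stack}
For all integers $g\geq0$, $k\geq2$ and $m_1,\dots,m_k\geq3$, there is a continuous family $X_t$, $0<t<t_0$, of embedded tensile minimal surfaces of type $(g;m_1,\dots,m_k)$ with $\kappa=1$, which we call {\rm tensile stacks}. Each consists of $k$ almost horizontal sheets joined by $g+k-1$ necks. As $t\to0$ the sheets converge to planar domains, and each neck, magnified by $1/t$, converges to a catenoid.
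\end{theorem}

If the number of cusps is allowed to grow, one can prescribe the shape as well.

\begin{theorem}\label{th:dense}
Let $M$ be a compact connected surface with non-empty smooth boundary, orientable or not, and let $X:M\to\R^3$ be a non-planar minimal immersion. Fix a collar of $\partial M$. For every small $\eps>0$ there are a domain $M_\eps$, obtained from $M$ by removing a collar contained in the given one, and a tensile minimal surface $X_\eps:M_\eps\to\R^3$ with $\kappa=1/\eps$, such that
\[
|X_\eps-X|+|dX_\eps-dX|\leq C\sqrt\eps ,
\]
with $C$ independent of $\eps$. If $X$ is an embedding, so is $X_\eps$, and the two images are ambient isotopic. If $\partial M$ is connected, every sufficiently large integer occurs as the number of cusps.
\end{theorem}

\begin{corollary}\label{c:isotopy}
Every compact connected smooth surface with non-empty boundary embedded in $\R^3$ is ambient isotopic to an embedded tensile minimal surface. In particular, all orientable and non-orientable topological types occur, and every tame link type occurs as the boundary.
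\end{corollary}

Among the types with all $m_j\geq3$, the situation is now the following. All types with $k\geq2$ have embedded representatives, and so do the planar types $(0;m)$. For $g\geq1$, the type $(g;3)$ has none (Proposition~\ref{p:hull}), while $(g;m)$ has one for all $m$ beyond some $m_0(g)$. We do not settle the remaining cases $(g;m)$ with $4\leq m<m_0(g)$, which are finite in number for each genus. Our surfaces are equilibria, and we make no claim about their stability. Nor do we recover the symmetries or the large necks of the examples in~\cite{BHR}.

Both proofs use the Weierstrass representation. The asymptotic condition is linear in the Hopf differential. The curvature condition is a scalar Robin problem, which can be solved in $L^\infty$ in spite of the cusps. For Theorem~\ref{th:stack} we combine this with Traizet's method of opening nodes at a balanced configuration~\cite{Traizet}. For Theorem~\ref{th:dense} we cut small scallops along the boundary. There we handle periods and non-orientability as Alarc\'on, Forstneri\v c and L\'opez do~\cite{AF,AFL}. Analogous realization problems for minimal surfaces meeting a sphere orthogonally are treated in~\cite{KKMS} and, by stacking sheets, in~\cite{Kozyrev}.

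\section{Preliminaries}

\subsection{The convex hull of the cusps}

\begin{proposition}\label{p:hull}
A tensile minimal surface lies in the convex hull of its cusps. Hence it has at least three cusps. If it is embedded and has exactly three, it is planar and has genus zero.
\end{proposition}

\begin{proof}
A non-constant function $\langle X,e\rangle$ is harmonic, so it has no interior maximum. At a maximum on a thread, Hopf's lemma gives $\langle\nu,e\rangle>0$. The second derivative along the thread is then $\kappa\langle\nu,e\rangle>0$, which is impossible. So the maximum is attained at a cusp.
\end{proof}

\begin{remark}
Suppose that an embedded surface of type $(g;m,m)$ has a mirror symmetry exchanging its boundary components, as the tensile catenoids do. Then $m\geq3$. Otherwise the cusps would be coplanar and the surface would be a planar domain, whose outer boundary would contain the three or more extreme points of its convex hull. In general, boundary components with fewer than three cusps can occur, for instance as round holes in a planar surface. We do not study them here.
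\end{remark}

\subsection{The Weierstrass representation}
Holomorphic functions $F\neq0$ and $G$ of $z$ define a conformal minimal immersion, locally, by
\[
dX=\Re\Phi,\qquad \Phi=\bigl(1-G^2,\,-i(1+G^2),\,2G\bigr)F\,dz .
\]
Equivalently,
\begin{equation}\label{eq:W}
d(X_1+iX_2)=F\,dz-\overline{G^2F\,dz},\qquad dX_3=2\Re(GF\,dz).
\end{equation}
The line element is $\lambda|dz|$ with $\lambda=|F|(1+|G|^2)$, and the second fundamental form is $\pm2\Re(FG'dz^2)$. For a holomorphic function $u$ we write $u^*(z)=\overline{u(\bar z)}$.

\subsection{Flat domains with cusps}\label{sub:models}
We use two model domains $\Omega$. Both are bounded by circular arcs of radius $\eps$ which meet at cusps.
\begin{itemize}
\item The \emph{cusped $m$-gon}, $m\geq3$, is a closed regular $m$-gon of side $2$ with the open unit disks about its vertices removed. Here $\eps=1$.
\item The \emph{scalloped half-cylinder} $H_{\eps,n}$ is $\{\Im z\geq0\}/2n\eps\Z$ with the open disks of radius $\eps$ about the odd multiples of $\eps$ removed.
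\end{itemize}
Let $\n\in\C$ be the outer unit normal of $\partial\Omega$, and let $s$ be arc length in the direction $i\n$. By replacing chords with arcs, any two points can be joined in $\Omega$ by a path of length at most $\pi/2$ times their distance. This remains true after disjoint interior disks are removed.

Each model, with the point at infinity added in the second case, has a conformal homeomorphism onto the closed unit disk. Its double is therefore the Riemann sphere. Let $q$ be holomorphic in the interior of $\Omega$ near $\partial\Omega$. We call $q$ \emph{admissible} if $q\,dz^2$ extends meromorphically across $\partial\Omega$ in the double, its poles on $\partial\Omega$ are simple and lie at cusps, and it takes imaginary values on vectors tangent to $\partial\Omega$.

\begin{claim}\label{cl:bounded}
An admissible function is bounded near $\partial\Omega$.
\end{claim}

\begin{proof}
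It is holomorphic across the open arcs. At a cusp $v$, the map $1/(z-v)$ turns $\Omega$ into a half-strip. So $x=\exp(-c/(z-v))$ is a local coordinate on the double for a suitable $c\in\C$, and $|x|\leq e^{-c_1/|z-v|}$ in $\Omega$ for some $c_1>0$. Since $q\,dz^2=O(|x|)(dx/x)^2$, we get $q=O(|x|\,|z-v|^{-4})\to0$.
\end{proof}

\subsection{Periods}\label{sub:periods}
Let $M$ be a compact connected conformal surface with non-empty boundary, and let $M^\circ$ be its interior. Following~\cite{AFL}, a complex function or form on $M$ means one on the oriented double cover which the deck transformation carries to its complex conjugate. Its real part is then defined on $M$. Over an annulus these are ordinary functions and forms.

We use three classical facts about open Riemann surfaces.
\begin{itemize}
\item Holomorphic line bundles are trivial~\cite{Forster}.
\item For compactly supported smooth $\omega$, the equation $\bar\partial v=\omega$ is solved by integration against a Cauchy kernel~\cite{BS}.
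\item If a compact set has empty interior and its complement has no relatively compact component, then every continuous function on it is a uniform limit of global holomorphic functions~\cite{Bishop}.
\end{itemize}
Averaging over the deck transformation gives the last two statements on $M^\circ$ in our convention.

Let $\Gamma\subset M^\circ$ be a wedge of smooth loops, meeting at non-zero angles, onto which $M$ deformation retracts. For a $\C^3$-valued form $\Phi$, let $\Per\Phi\in H^1(\Gamma,\R^3)$ be the class of $\Re\Phi$. Put $\mathfrak g=\C\,\mathrm{Id}\oplus\mathfrak{so}_3(\C)$. The matrices $e^Y$, $Y\in\mathfrak g$, preserve the nullity condition $\Phi\cdot\Phi=0$. The next lemma is a form of the period domination of~\cite{AF,AFL}.

\begin{lemma}\label{l:periods}
Let $X_0:M\to\R^3$ be a conformal immersion, not necessarily minimal, and let $\Phi_0=2\partial X_0$. There is a real vector space $\mathcal Y$ of holomorphic maps $M^\circ\to\mathfrak g$ on which $y\mapsto\Per(y\Phi_0)$ is an isomorphism onto $H^1(\Gamma,\R^3)$.
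\end{lemma}

\begin{proof}
For real $y$ we have $\Re(y\Phi_0)=y\,dX_0$, and the real matrices in $\mathfrak g$ send a given non-zero vector to any vector of $\R^3$. So continuous maps $y$ on $\Gamma$, each supported near one point of one loop, realize a basis of $H^1(\Gamma,\R^3)$. Approximate them by holomorphic maps.
\end{proof}

\section{Construction method for tensile minimal surfaces}

We first write the conditions on threads and cusps in terms of $(F,G)$ and solve the corresponding linear problem. The two constructions follow in Subsections~\ref{sub:stack} and~\ref{sub:scallop}.

Let $\Omega$ be a model domain. A holomorphic function $b$ is \emph{of class $\mathcal A$} if it is bounded, $\Im b$ is continuous up to $\partial\Omega$, and $\Im b$ is Lipschitz in $s$ along $\partial\Omega$. Then $\Re b$ has boundary values almost everywhere, and $\partial_\n\Re b$ is understood as $\partial_s\Im b$.

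\begin{lemma}\label{l:criterion}
Let $F$ and $G$ be holomorphic in the interior of $\Omega$ near $\partial\Omega$. Suppose that locally $F=e^b$ with $b$ of class $\mathcal A$, that $q=FG'$ is admissible, and that
\begin{equation}\label{eq:thread}
\eps\,\partial_\n\log\lambda+\lambda=1\qquad\text{almost everywhere on }\partial\Omega .
\end{equation}
Then the immersion \eqref{eq:W} satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} along $\partial\Omega$, with $\kappa=1/\eps$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:bounded}, $G'=qe^{-b}$ is bounded. So $G$ and $X$ are Lipschitz up to the boundary.

Let $0<\vartheta<1$. If $\Im b$ is $C^{j,\vartheta}$ along an open arc, then Schauder theory shows that $b$ and $G'$ are $C^{j,\vartheta}$ up to that arc. By \eqref{eq:thread}, $\Im b$ is then $C^{j+1,\vartheta}$ along it. Starting from $j=0$, we obtain (a).

The arcs are asymptotic because $q$ is admissible. Their geodesic curvature with respect to the inner conormal is $(-1/\eps+\partial_\n\log\lambda)/\lambda=-1/\eps$. This gives (b).

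Finally, $|F|^{-1}dX$ depends only on $\Im b$ and $G$. It therefore tends to an injective linear map at a cusp $v$. Join $v$ to a nearby point $z$ by the circular arc or segment tangent at $v$ to the axis of the cusp. This path lies in $\Omega$, and its direction tends uniformly to that of the axis as $z\to v$. Integrating $dX$ along it gives (c).
\end{proof}

\begin{lemma}\label{l:Robin}
There is a linear operator $K$ which assigns to each real $\varphi\in L^\infty(\partial\Omega)$ a function $a=K\varphi$ of class $\mathcal A$ on all of $\Omega$, with
\[
\eps\,\partial_s\Im a+\Re a=\varphi\quad\text{on }\partial\Omega .
\]
It is bounded for the uniform norms. On $H_{\eps,n}$ we have $\|K\varphi\|_\infty\leq Cn^{1/8}\|\varphi\|_\infty$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Transfer the problem to the unit disk, sending the point at infinity, if any, to $0$. Then $ds/\eps=\mu\,d\theta$ with $\mu\in L^1$ and $\mu>0$ almost everywhere. On the Hilbert space $\{v\in H^1:\int v^2\mu\,d\theta<\infty\}$, the functional
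\[
\int|\nabla v|^2+\int(v-\varphi)^2\mu\,d\theta
\]
has a unique minimizer $v$. It is harmonic and depends linearly on $\varphi$. Truncation at $\pm\|\varphi\|_\infty$ does not increase the functional, so $|v|\leq\|\varphi\|_\infty$.

Let $\tilde v$ be the harmonic conjugate with $\tilde v(0)=0$. Testing the Euler--Lagrange equation with harmonic polynomials gives $\partial_\theta\tilde v=\mu(\varphi-v)\in L^1$ on the circle. Hence $\tilde v$ is continuous on the closed disk and $|\partial_s\tilde v|\leq2\|\varphi\|_\infty/\eps$. We take $a=v+i\tilde v$.

On $H_{\eps,n}$, the oscillation of $\tilde v$ along each arc is at most $2\pi\|\varphi\|_\infty$. By symmetry, each arc corresponds to a $\theta$-interval of length $2\pi/n$. By H\"older's inequality and the theorem of M.~Riesz in $L^8$, the mean of $|\tilde v|$ on this interval is at most $Cn^{1/8}\|\varphi\|_\infty$.
\end{proof}

\subsection{Construction of the tensile stacks}\label{sub:stack}

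We begin with the linearized problem for the Gauss map on a cusped polygon $\Omega$. Choose three of its cusps and an interior base point.

\begin{lemma}\label{l:Cousin}
Let $q^-$ be holomorphic outside a closed disk $D$ contained in the interior of $\Omega$. There is a unique admissible $q$ such that $q-q^-$ is holomorphic in the interior of $\Omega$ and $q\,dz^2$ has no poles on $\partial\Omega$ other than the chosen cusps. The map $q^-\mapsto q-q^-$ is real-linear. It is bounded from the uniform norm outside a slightly larger disk to the uniform norm on $\Omega$.
\end{lemma}

\begin{proof}
Let $w$ map $\Omega$ onto the upper half-plane and the chosen cusps to $0,1,\infty$. Write quadratic differentials as $h(w)\,dw^2/(w(w-1))$. The conditions along $\partial\Omega$ say that $h$ is holomorphic near $\R\cup\{\infty\}$, that $h(\infty)=0$, and that $h^*=-h$.

Let $h_0$ correspond to $q^-dz^2$. Let $h_-$ be its part holomorphic outside $w(D)$ and zero at infinity, given by a Cauchy integral around $w(D)$. Then $h=h_--h_-^*$ is a solution, and it is unique by Liouville's theorem. The bound follows from this formula and the proof of Claim~\ref{cl:bounded}.
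\end{proof}

We write $q=\mathcal Qq^-$ and extend $\mathcal Q$ additively to several disks. For an interior point $p$, let $S_p$ be the primitive of $\mathcal Q(-(z-p)^{-2})$ which vanishes at the base point.

\begin{lemma}\label{l:Green}
Let $z$ and $p$ be near the midpoint of a boundary arc with centre $c$, and let $\hat p=c+1/(\bar p-\bar c)$. Then
\[
S_p(z)=\frac1{z-p}-\frac1{z-\hat p}-2(\bar p-\bar c)\log(z-\hat p)+\mathcal R(z,p),
\]
where $\mathcal R$ is smooth in both variables up to the arc.
\end{lemma}

\begin{proof}
Assume $c=0$ and put $q_0=-(z-p)^{-2}+z^{-2}(1-\bar pz)^{-2}$. The differential $q_0dz^2$ is imaginary along the unit circle. By reflection, $S_p'-q_0$ is holomorphic in a fixed disk $U$ about the midpoint.

In the notation of the previous proof, the function $h$ of $S_p'$ is therefore the outer Cauchy part, along $w(\partial U)$, of the function $h$ of $q_0$. On $\partial U$, $q_0$ is smooth in $p$, even when $p$ reaches the arc. So the same holds for $S'_p-q_0$ inside $U$ and for $S_p'$ outside $U$. The principal part of $q_0$ at $\hat p$ is $(z-\hat p)^{-2}-2\bar p\,(z-\hat p)^{-1}$, and integration gives the formula.
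\end{proof}

A \emph{configuration} consists of cusped $m_j$-gons $\Omega_j\subset\C$, $j=1,\dots,k$, with base points $z_j$, and a finite set of \emph{necks}. A neck has an upper end $\alpha$, located at an interior point $p_\alpha$ of some $\Omega_j$, and a lower end $\ta$, located at an interior point $p_\ta$ of $\Omega_{j+1}$. A tilde always denotes the opposite end. In each polygon these points and the base point are distinct.

The \emph{parameters} are the points $p_\alpha$, complex numbers $\tau_\alpha$ with $\tau_\ta=-\tau_\alpha$, and complex numbers $s_1,\dots,s_k$. On $\Omega_j$ we define $S^0$ and $\sigma_\alpha$ by
\[
(S^0)'=\mathcal Q\Bigl(-\sum_\alpha\frac{\tau_\alpha}{(z-p_\alpha)^2}\Bigr),\qquad S^0(z_j)=s_j,\qquad
\sigma_\alpha=\lim_{z\to p_\alpha}\Bigl(S^0-\frac{\tau_\alpha}{z-p_\alpha}\Bigr),
\]
where the sum runs over the ends in $\Omega_j$. If the $\tau_\alpha$ are real, then $S^0=s_j+\sum\tau_\alpha S_{p_\alpha}$. The configuration is \emph{balanced} if
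\begin{equation}\label{eq:balance}
\tau_\alpha=1,\qquad p_\ta=\overline{p_\alpha},\qquad \sigma_\ta=\overline{\sigma_\alpha}\qquad\text{for every upper end }\alpha .
\end{equation}
It is \emph{non-degenerate} if the differential of this system with respect to the parameters is onto. The conjugations appear because every second polygon will be turned over.

To obtain many necks with few cusps, we place them along the narrow channel between two almost tangent threads.

\begin{proposition}\label{p:balance}
For any $n\geq1$, $k\geq2$ and $m_1,\dots,m_k\geq3$, there is a non-degenerate balanced configuration with $n$ necks between $\Omega_1$ and $\Omega_2$ and one neck between each later pair of consecutive polygons.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small and $c=-i(1+\delta^4)$. Place $\Omega_1$ and $\Omega_2$ so that each has a boundary arc with centre $c$ and midpoint $-i\delta^4$. Their base points, and the upper end in $\Omega_2$ if $k\geq3$, are fixed interior points which move with the polygons. Set $s_1=s_2=0$ and impose the first two equations of \eqref{eq:balance}. Number the ends in $\Omega_1$ by $\alpha=1,\dots,n$, and write
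\[
p_\alpha=\delta^3\xi_\alpha+i\delta^4\eta_\alpha,\qquad \xi_1<\dots<\xi_n,\quad|\eta_\alpha|<1 .
\]
Put $w_\alpha=p_\alpha-c$ and $d_\alpha=|w_\alpha|^2-1=2\delta^4(1+\eta_\alpha)+O(\delta^6)$. Lemma~\ref{l:Green} gives
\[
\sigma_\alpha=-\frac{\bar w_\alpha}{d_\alpha}
+\sum_{\beta\neq\alpha}\frac{d_\beta}{(p_\alpha-p_\beta)\bigl(\bar w_\beta(p_\alpha-p_\beta)+d_\beta\bigr)}+O(|\log\delta|).
\]
The term of index $\beta$ equals
\[
\frac{2i(1+\eta_\beta)}{\delta^2(\xi_\alpha-\xi_\beta)^2}+\frac{4(1+\eta_\alpha)(1+\eta_\beta)}{\delta(\xi_\alpha-\xi_\beta)^3}+O(1).
\]
These estimates hold in $C^1$ on compact sets of $(\xi,\eta)$. Indeed, each difference $p_\alpha-p_\beta$ or $p_\alpha-\hat p_\beta$ that occurs is $\delta^3$ or $\delta^4$ times a non-vanishing smooth function of $(\delta,\xi,\eta)$. Hence, as $\delta\to0$,
\[
\delta\Re\sigma_\alpha\to-\frac{\xi_\alpha}{2(1+\eta_\alpha)}+4\sum_{\beta\neq\alpha}\frac{(1+\eta_\alpha)(1+\eta_\beta)}{(\xi_\alpha-\xi_\beta)^3},
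\qquad \delta^4\Im\sigma_\alpha\to\frac1{2(1+\eta_\alpha)} .
\]
The same holds for $-\sigma_\ta$ with $\eta$ replaced by $-\eta$, since an upper end in $\Omega_2$ contributes only $O(1)$. So the real and imaginary parts of $\sigma_\alpha-\overline{\sigma_\ta}$, multiplied by $\delta$ and $\delta^4$, converge locally in $C^1$ to
\[
-\frac{\xi_\alpha}{1-\eta_\alpha^2}+8\sum_{\beta\neq\alpha}\frac{1+\eta_\alpha\eta_\beta}{(\xi_\alpha-\xi_\beta)^3}
\qquad\text{and}\qquad-\frac{\eta_\alpha}{1-\eta_\alpha^2}.
\]
At $\eta=0$, the first expression is minus the gradient of Calogero's potential~\cite{Calogero}
\[
\frac12\sum_\alpha\xi_\alpha^2+4\sum_{\alpha<\beta}(\xi_\alpha-\xi_\beta)^{-2}.
\]
This function is proper on $\{\xi_1<\dots<\xi_n\}$ and has positive definite Hessian. Its minimum gives a zero of the limit system with invertible Jacobian. Such a zero persists for small $\delta$, and we now fix $\delta$.

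For $j=2,\dots,k-1$ in turn, let $\alpha$ be the upper end in $\Omega_j$. Place $\Omega_{j+1}$ so that $\overline{p_\alpha}$ is an interior point, and choose its base point and its upper end, if any. Then solve $\sigma_\ta=\overline{\sigma_\alpha}$ for $s_{j+1}$, which enters $\sigma_\ta$ additively and does not enter the earlier equations. The resulting Jacobian is block triangular with invertible diagonal blocks.
\end{proof}

Fix this configuration, with $n=g+1$. From now on the parameters vary in a small neighbourhood of their balanced values. Let $D_\alpha$ be the open disk of radius $\rho$ about the balanced position of $p_\alpha$. We take $\rho$ so small that, in each polygon, the concentric disks of radius $2\rho$ are interior, disjoint, and miss the base point.

A function $u$ on $\partial D_\alpha$ splits as $u_++u_-$, where $u_+$ is holomorphic in $D_\alpha$, and $u_-$ is holomorphic outside $D_\alpha$ and vanishes at infinity. Let $L^2_-$ and $H^1_-$ be the subspaces of $L^2(\partial D_\alpha)$ and $H^1(\partial D_\alpha)$ on which $u_+=0$. At the end $\alpha$ we put
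\[
\zeta=z-p_\alpha,\qquad \tilde\zeta=t^2\tau_\alpha^2/\zeta .
\]

\begin{proposition}\label{p:IFT}
For small $t$ there are holomorphic functions $L$ and $S$ on each $\Omega_j\setminus\bigcup D_\alpha$ with the following properties.
\begin{enumerate}
\item They depend smoothly on $t^2$ and the parameters, in the uniform norm and in each $H^1(\partial D_\alpha)$. At $t=0$, $L=1$ and $S=S^0$.
\item The pair $(F,G)=(L^2,tS/L)$ satisfies the hypotheses of Lemma~\ref{l:criterion}.
\item On each $\partial D_\alpha$, writing $\tilde L,\tilde S$ for the functions at the opposite end,
\begin{equation}\label{eq:match}
L_-=-\frac{t^2\tau_\alpha}{\zeta}\,\tilde S_+(p_\ta+\tilde\zeta),\qquad
S_-=\frac{\tau_\alpha}{\zeta}\,\tilde L_+(p_\ta+\tilde\zeta).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The unknowns are $a^-_\alpha\in H^1_-$ and $q^-_\alpha\in L^2_-$ for each end, and $\varphi_j\in L^\infty(\partial\Omega_j)$ for each polygon. Write $\Res_\alpha u=\frac1{2\pi i}\int_{\partial D_\alpha}u\,dz$. On $\Omega_j\setminus\bigcup D_\alpha$ set
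\[
a=K\varphi_j+\sum a_\alpha^-,\qquad q=\mathcal Q\sum q^-_\alpha,\qquad r_\alpha=\Res_\alpha(qe^{-a}),
\]
\[
W=s_j+\int_{z_j}^z\Bigl(qe^{-a}-\sum\frac{r_\alpha}{z-p_\alpha}\Bigr)dz,\qquad L=e^{a/2},\qquad S=LW .
\]
These functions are single-valued. If all $r_\alpha$ vanish, then $FG'=tq$ is admissible and \eqref{eq:thread} becomes
\begin{equation}\label{eq:threadt}
\partial_s\Im a+e^{\Re a}(1+t^2|W|^2)-1+\frac{2t^2\Re(\overline Wqe^{-a}\n)}{1+t^2|W|^2}=0 .
\end{equation}
So we must solve \eqref{eq:match} in $H^1_-\times H^1_-$, \eqref{eq:threadt} in $L^\infty$, and $r_\alpha=0$. This system is smooth in the unknowns, the parameters and $t^2$. Indeed, $H^1(\partial D_\alpha)$ and $L^\infty$ are Banach algebras, $q$ is bounded near $\partial\Omega_j$, and $p_\ta+\tilde\zeta$ stays in a compact subset of $D_\ta$. At $t=0$ it is solved, for all values of the parameters, by
\[
a^-_\alpha=0,\qquad\varphi_j=0,\qquad q_\alpha^-=-\tau_\alpha\zeta^{-2}.
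\]

Linearize in the unknowns at this solution, and denote variations by a dot. The first equation of \eqref{eq:match} gives $\dot a^-_\alpha/2$. By Lemma~\ref{l:Robin}, \eqref{eq:threadt} gives $\dot\varphi_j$ plus terms in the $\dot a_\alpha^-$. Up to terms in $\dot a$, the remaining two equations give $\Res_\alpha\dot q^-_\alpha$ and the primitive of $\dot q^-_\alpha-\zeta^{-1}\Res_\alpha\dot q^-_\alpha$ that vanishes at infinity. This last map is an isomorphism $L^2_-\to\C\times H^1_-$. The linearization is therefore triangular and invertible, and the implicit function theorem applies.
\end{proof}

Formula \eqref{eq:match} extends $L=L_++L_-$ and $S=S_++S_-$ holomorphically to the part of $D_\alpha$ where $|\zeta|\geq Ct^2$. Let $d(z)$ be the distance from $z\in\Omega_j$ to the nearest end in $\Omega_j$. For any fixed $R$ and small $t>0$, on $\{d\geq t/R\}$ we have
\begin{equation}\label{eq:estimates}
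L=1+O(t^2/d),\qquad S=\sum_\alpha\frac{\tau_\alpha}{z-p_\alpha}+O(1),\qquad LS=\sum_\alpha\frac{\tau_\alpha}{z-p_\alpha}+O(1).
\end{equation}
The first derivatives of the error terms with respect to the parameters, taken at fixed $\zeta$ near an end, obey the same bounds.

Let $\Omega_j^t$ be $\Omega_j$ with the disks $|\zeta|<t|\tau_\alpha|$ removed. Glue these sheets by identifying $p_\alpha+\zeta$ with $p_\ta+\tilde\zeta$. We obtain a bordered Riemann surface $\Sigma_t$ made of $k$ disks joined by $g+k-1$ tubes. It has genus $g$ and boundary components $\partial\Omega_1,\dots,\partial\Omega_k$.

The equations \eqref{eq:match} at the two ends of a neck give $\zeta S=\tau_\alpha\tilde L$ and $\tilde\zeta\tilde S=-\tau_\alpha L$ there. Hence
\begin{equation}\label{eq:forms}
L^2d\zeta=-t^2\tilde S^2d\tilde\zeta,\qquad t^2S^2d\zeta=-\tilde L^2d\tilde\zeta,\qquad LS\,d\zeta=\tilde L\tilde S\,d\tilde\zeta .
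\end{equation}
Put $\omega=L^2dz-t^2\overline{S^2dz}$, and define on $\Omega^t_j$
\[
d(X_1+iX_2)=\begin{cases}\omega&j\text{ odd},\\ \bar\omega&j\text{ even},\end{cases}\qquad dX_3=2t\Re(LS\,dz).
\]
On each sheet this is \eqref{eq:W}, up to a reflection, and $L\neq0$ by \eqref{eq:estimates}. By \eqref{eq:forms} the definitions agree across the necks. It remains to close the periods.

\begin{lemma}\label{l:close}
For small $t>0$, the parameters can be chosen continuously in $t$, tending to their balanced values as $t\to0$, so that $dX$ has a primitive $X_t$ on $\Sigma_t$ with
\begin{equation}\label{eq:base}
X_t(z_j)=(z_j,-4jt|\log t|)\ \ (j\text{ odd}),\qquad X_t(z_j)=(\bar z_j,-4jt|\log t|)\ \ (j\text{ even})
\end{equation}
in $\C\times\R$. Moreover $\tau_\alpha=1+O(1/|\log t|)$ at every upper end.
\end{lemma}

\begin{proof}
Let $\alpha$ be an upper end and $\tau=\tau_\alpha$. The gluing reverses the orientation of circles about the ends. So, by \eqref{eq:forms}, the period around the neck vanishes exactly when
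\[
\Im\Res_\alpha(LS)=0,\qquad \overline{\Res_\alpha S^2}+\Res_\ta\tilde S^2=0 .
\]
At $t=0$ the left-hand sides are $\Im\tau$ and $2(\overline{\tau\sigma_\alpha}-\tau\sigma_\ta)$.

On each of the two sheets, integrate $dX$ from the base point, with initial value \eqref{eq:base}, to the point $\zeta=\tilde\zeta=t\tau$ of the neck. Use a path independent of $t$ followed by a radial segment. By \eqref{eq:estimates}, the two horizontal positions differ, up to conjugation, by $p_\alpha-\overline{p_\ta}+O(t)$. The two heights differ by $4t|\log t|(1-\Re\tau)+O(t)$. We require both differences to vanish, and we divide the second by $4t|\log t|$.

These four conditions, for all necks, say that $X_t$ is well defined. As $t\to0$ they converge, in $C^1$ with respect to the parameters, to
\[
\Im\tau=0,\qquad\overline{\tau\sigma_\alpha}=\tau\sigma_\ta,\qquad p_\alpha=\overline{p_\ta},\qquad\Re\tau=1 .
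\]
By Proposition~\ref{p:balance}, this system holds at the balanced values and has surjective differential there. We conclude by the implicit function theorem with the continuous parameter $t$. The estimate for $\tau$ follows from the first and last conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stack}]
By Lemmas~\ref{l:criterion} and~\ref{l:close}, $X_t$ is a tensile minimal surface of type $(g;m_1,\dots,m_k)$ with $\kappa=1$. We show that it is embedded for small $t$.

At an upper end put $\zeta=t\tau_\alpha x$. By \eqref{eq:estimates}, $L\to1$ and $tS\to1/x$ locally uniformly in $x\in\C\setminus\{0\}$. Up to an isometry, $X_t/t$ therefore converges smoothly to the catenoid $(x+1/\bar x,\,2\log|x|)$. Consequently:
\begin{equation}\label{eq:neck}
\text{for each $R$, and $t$ small, $X_t$ is injective on each neck region }\{|\zeta|\leq Rt,\ |\tilde\zeta|\leq Rt\}.
\end{equation}

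On a sheet let $Y=z_j+\int_{z_j}\omega$. This is the horizontal projection, up to conjugation, and $Y=z+O(t)$ by \eqref{eq:estimates}. Suppose that two points of the same sheet have the same image. Then they are at distance $O(t)$. On $\{d\geq R_0t\}$ we have $dY=dz+O(t+R_0^{-2})$. For a large fixed $R_0$, the bound on paths in Subsection~\ref{sub:models} shows that $Y$ is injective there. If one of the two points has $d<R_0t$, then \eqref{eq:neck} applies. So each sheet is embedded.

By \eqref{eq:estimates} and the estimate for $\tau_\alpha$, on the $j$-th sheet
\[
X_3=-4jt|\log t|+2t\sum_\alpha\pm\log|z-p_\alpha|+O(t),
\]
with the sign $+$ at upper ends and $-$ at lower ends. Put $\mu_j=-(4j+2)t|\log t|$. Let $d^+$ and $d^-$ be the distances to the upper and lower ends of a sheet. For $1\leq j<k$ we get
\[
X_3\geq\mu_j+2t\log\frac{d^+}t-Ct\ \text{ on }\Omega^t_j,\qquad
X_3\leq\mu_j-2t\log\frac{d^-}t+Ct\ \text{ on }\Omega^t_{j+1}.
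\]
Since $d^\pm\geq t/2$ and $\mu_j-\mu_{j+1}=4t|\log t|$, sheets which are not consecutive have disjoint images. If a point of $\Omega_j^t$ and a point of $\Omega_{j+1}^t$ have the same image, then $d^+=O(t)$ at the first and $d^-=O(t)$ at the second. Their horizontal projections agree, so they belong to the same neck. By \eqref{eq:neck} they are the same point of $\Sigma_t$.

Thus $X_t$ is injective. The formulas for $Y$ and $X_3$ also show that the sheets converge to cusped polygons in the plane $X_3=0$.
\end{proof}

\subsection{Scalloping a minimal surface}\label{sub:scallop}

We first work near one boundary curve. Fix $h_0>0$ and let $H=H_{\eps,n}$, where $\ell=2n\eps$ stays in a compact subset of $(0,\infty)$. All functions of $z$ are $\ell$-periodic, and constants do not depend on $\eps$. The first step makes the Hopf differential admissible by a correction concentrated near the boundary.

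\begin{lemma}\label{l:layer}
Let $q_0$ be bounded and holomorphic on $\{|\Im z|<4h_0\}$. For small $\eps$ there is a holomorphic function $r$ on the whole interior of $H$, real-linear in $q_0$, such that $q_0+r$ is admissible and
\[
|r|\leq C\|q_0\|_\infty\bigl(\eps+e^{-\pi\Im z/\eps}\bigr).
\]
\end{lemma}

\begin{proof}
Assume $\|q_0\|_\infty=1$. Let $x$ map $H_{\eps,1}$ conformally to the unit disk, with $x(\infty)=0$ and $x=1$ at the cusp, and write $x=e^{i\pi w/\eps}$. Then $w$ maps $H$ onto $\{\Im w\geq0\}/\ell\Z$, and
\begin{equation}\label{eq:w}
|w-z|\leq C\eps,\qquad |w'-1|+\Bigl|\frac{x\,w'^2}{1-x}\Bigr|\leq Ce^{-\pi\Im z/\eps}.
\end{equation}
By scaling, it suffices to check this for $\eps=1$. Near infinity, $x$ is a univalent function of $e^{i\pi z}$. Near the boundary, apply Claim~\ref{cl:bounded} to $iw'^2$ and $w'^2(1+x)/(1-x)$.

For $0\leq\Im w<4h_0$ put
\[
u(w)=q_0(w)+\bigl(q_0(w)+q_0^*(w)\bigr)\frac{x}{1-x}.
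\]
For real $w$ this equals $i\Im q_0+\frac{1+x}{1-x}\Re q_0$, which is imaginary. Its only possible poles there are simple and lie at the cusps.

By \eqref{eq:w}, the function $f(w)=q_0(z(w))z'(w)^2-u(w)$ is $O(\eps)$ on $\{h_0\leq\Im w\leq3h_0\}$. Split its Laurent series as $f=f_++f_-$. Here $f_+$ is holomorphic and $O(\eps)$ for $\Im w\geq2h_0$, and $f_-$ is holomorphic and $O(\eps)$ for $\Im w\leq2h_0$. Define
\[
r=(u+f_--f_-^*)(w)\,w'^2-q_0(z).
\]
Then $q_0+r$ is admissible, and \eqref{eq:w} gives the estimate where $\Im w\leq2h_0$. Beyond that, $r$ extends as $-(f_++f_-^*)(w)\,w'^2=O(\eps)$.
\end{proof}

Now let $(A,B)$ be Weierstrass data on $\{|\Im z|<4h_0\}$ with $|A|(1+|B|^2)=1$ on the real axis, and put $P=B^*/(1+BB^*)$. On the real axis, $\Re(2PB')$ is the derivative of $\log(1+|B|^2)$, and the geodesic curvature is $\kappa_g=(\arg A)'+\Im(2PB')$. Therefore
\begin{equation}\label{eq:multiplier}
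\exp\int_0^\ell2PB'\,dz=\exp\Bigl(i\int_0^\ell\kappa_g\,ds\Bigr).
\end{equation}

\begin{proposition}\label{p:scallop}
Suppose that $A$, $1/A$, $B$, $P$ and their first derivatives are bounded by $C_0$, and that the number \eqref{eq:multiplier} is at distance at least $1/C_0$ from $1$. Let $r$ be given by Lemma~\ref{l:layer} for $q_0=AB'$. For small $\eps$, uniformly in such data, there are holomorphic functions $a$ on $H$ and $\gamma$ on $H\cap\{\Im z\leq h_0\}$, both bounded by $\sqrt\eps$, such that
\begin{equation}\label{eq:ODE}
\gamma'=(B'+r/A)\,e^{2P\gamma-a}-B'
\end{equation}
and the pair $(F,G)=(Ae^{a-2P\gamma},B+\gamma)$ satisfies the hypotheses of Lemma~\ref{l:criterion}. They depend continuously, in the uniform norm, on $(A,B)$ in the $C^1$ norm.
\end{proposition}

\begin{proof}
Equation \eqref{eq:ODE} says that $FG'=q_0+r$, which is admissible.

Let $u$ be bounded and holomorphic on $H\cap\{\Im z\leq h_0\}$. By the assumption on \eqref{eq:multiplier}, the linear equation $\gamma'-2PB'\gamma=u$ has a unique periodic solution $Tu$. Solving first along $\Im z=h_0$ and then down vertical segments, we find
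\[
\|Tu\|\leq C\|u\|,\qquad\|T(ru)\|\leq C\eps\|u\|,
\]
where all norms are uniform. Thus \eqref{eq:ODE} is equivalent to
\begin{equation}\label{eq:fix1}
\gamma=T\Bigl[\frac rA\,e^{2P\gamma-a}+B'\bigl(e^{2P\gamma-a}-1-2P\gamma\bigr)\Bigr].
\end{equation}

The conformal factor is $\lambda=e^{\Re a}\Lambda$, where $\Lambda=|A|e^{-2\Re(P\gamma)}(1+|B+\gamma|^2)$. For real $z$ we have $P=\bar B/(1+|B|^2)$. So the terms linear in $\gamma$ cancel, and $\Lambda=1+O(|\gamma|^2)$. Since $\partial H$ lies within $\eps$ of the real axis, on $\partial H$ we have
\[
\Lambda=1+O(\eps+|\gamma|^2),\qquad \nabla_\gamma\Lambda=O(\eps+|\gamma|).
\]
With $a=K\varphi$, equation \eqref{eq:thread} reads
\begin{equation}\label{eq:fix2}
\varphi=1+\Re a-e^{\Re a}\Lambda-\eps\,\partial_\n\log\Lambda .
\end{equation}
In $\partial_\n\log\Lambda$ we replace $\gamma'$ by the right-hand side of \eqref{eq:ODE}. It then becomes a smooth function of the values of $a$ and $\gamma$, uniformly bounded together with its derivatives.

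The right-hand sides of \eqref{eq:fix2} and \eqref{eq:fix1} define a map $(\varphi,\gamma)\mapsto(\hat\varphi,\hat\gamma)$. Consider it on the set where $\|\varphi\|\leq\eps^{3/4}$ and $\|\gamma\|\leq\eps^{1/2}$. There $\|a\|\leq C\eps^{5/8}$ by Lemma~\ref{l:Robin}, so
\[
\|\hat\varphi\|\leq C(\eps+\|a\|^2+\|\gamma\|^2)\leq C\eps,\qquad
\|\hat\gamma\|\leq C(\eps+\|a\|+\|\gamma\|^2)\leq C\eps^{5/8}.
\]
Hence the set is mapped into itself. For differences we have $\|\delta a\|\leq C\eps^{-1/8}\|\delta\varphi\|$ and
\[
\|\delta\hat\varphi\|\leq C\sqrt\eps\,(\|\delta a\|+\|\delta\gamma\|),\qquad
\|\delta\hat\gamma\|\leq C\|\delta a\|+C\sqrt\eps\,\|\delta\gamma\|.
\]
So the map is a contraction, with constant $C\eps^{1/8}$, for the norm $\max(\|\varphi\|,\eps^{1/4}\|\gamma\|)$. Its fixed point depends continuously on $(A,B)$. By \eqref{eq:ODE}, $\gamma'$ is bounded, so $\log F$ is locally of class $\mathcal A$.
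\end{proof}

We now join scalloped collars to the interior of a given surface. The data on the collars must be adjusted for this, and we find the adjustment as a fixed point.

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Give $M$ the induced conformal structure and put $\Phi=2\partial X$, with the conventions of Subsection~\ref{sub:periods}.

\emph{Step 1: the collars.} The interior of each component of the given collar is conformally an annulus. Since $X$ is not planar, the Gauss--Bonnet formula shows that the total geodesic curvature of its concentric circles is strictly monotone. Choose a circle for which it is not in $2\pi\Z$, and let $\ell_0$ be its length.

Arc length on this analytic curve extends to a conformal coordinate $\zeta\in\C/\ell_0\Z$ on a band $\{|\Im\zeta|\leq3h\}$, with $\Im\zeta$ increasing away from $\partial M$. The Gauss map omits some direction along the curve. So, in suitable Euclidean axes for this band and for small $h$, $\Phi$ has holomorphic Weierstrass data there. Choose $n$ with $|2n\eps-\ell_0|\leq\eps$, and put
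\[
U=\{-2h<\Im\zeta<h\},\qquad U'=\{-h/2<\Im\zeta<h\},\qquad \mathcal O=\{h/2<\Im\zeta<h\}.
\]
We do this at every boundary component and use the same letters for the unions. Let $M_{\rm in}$ be the component of $M\setminus\{\Im\zeta=h/2\}$ containing $\mathcal O$. Take $\Gamma\subset M_{\rm in}$, and let $\mathcal Y$ be given by Lemma~\ref{l:periods}.

Write $\|Z\|_1=\sup|Z|+\sup|dZ/d\zeta|$. Let $\mathcal B$ be the set of holomorphic maps $Z:U\to\mathfrak g$ with $\|Z\|_1\leq r_0$, where $r_0$ is small and fixed. This set is convex. By Montel's theorem it is compact for locally uniform convergence.

\emph{Step 2: scalloping $e^Z\Phi$.} For $Z\in\mathcal B$, let $(F_Z,G_Z)$ be the Weierstrass data of $e^Z\Phi$ in the coordinate $\zeta$. Consider the length of the curve $\Im\zeta=\eta$ in the corresponding metric. At $Z=0$, $\eta=0$, its $\eta$-derivative is $-\int\kappa_g\,ds\neq0$. Hence there is a unique small $\eta$, continuous in $Z$, for which this length is $2n\eps$. Put $u^\dagger(\zeta)=\overline{u(\bar\zeta+2i\eta)}$ and
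\[
z=\int_{i\eta}^\zeta\bigl(F_ZF_Z^\dagger(1+G_ZG_Z^\dagger)^2\bigr)^{1/2}d\zeta\qquad\text{on }U'.
\]
The integrand is identically $1$ for $Z=0$, $\eta=0$, and so it is uniformly close to $1$ in general. Thus $z$ is a conformal coordinate on $U'$, close to $\zeta$, with period $2n\eps$. It restricts to arc length on $\Im\zeta=\eta$.

Let $(A,B)$ be the data of $e^Z\Phi$ in the coordinate $z$. For small $r_0$ and $\eps$, Proposition~\ref{p:scallop} applies with $h_0=h/16$, uniformly in $Z$. The functions $a$ and $r$ are defined on all of $H$, and $B'$, $1/A$, $P$, $P'$ are uniformly bounded on all of $U'$. Integrating \eqref{eq:ODE} upwards and using Gronwall's inequality, we extend $\gamma$ to $U_Z=\{\zeta\in U':z\in H\}$, with $\gamma=O(\sqrt\eps)$.

Put $b=a-2P\gamma$. By \eqref{eq:ODE} and Cauchy's estimate for $a$, we have $\|b\|_1+\|\gamma\|_1\leq C\sqrt\eps$ on $\mathcal O$. The substitution $G\mapsto G+\gamma$ acts on $(1-G^2,-i(1+G^2),2G)$ by a matrix $\mathcal N(\gamma)\in SO_3(\C)$, polynomial in $\gamma$. So the form given by Proposition~\ref{p:scallop} is
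\[
\Phi_Z=e^b\mathcal N(\gamma)e^Z\Phi\qquad\text{on }U_Z .
\]
Using the logarithm near the identity, write $e^b\mathcal N(\gamma)e^Z=e^{Z+E}$ on $\mathcal O$. Then $E:\mathcal O\to\mathfrak g$ is holomorphic and $\|E\|_1\leq C\sqrt\eps$.

\emph{Step 3: matching with the interior.} Split the Laurent series of $E$ as $E_++E_-$, with $E_+$ bounded on $\Im\zeta>h/2$ and $E_-$ bounded on $\Im\zeta<h$. Both have $\|\cdot\|_1$-norm $O(\sqrt\eps)$. Let $\theta$ be a smooth cutoff function, equal to $1$ for $\Im\zeta\leq2h$ and to $0$ for $\Im\zeta\geq5h/2$. Solve $\bar\partial v=E_+\bar\partial\theta$ on $M^\circ$ by the Cauchy kernel. Then
\[
Y_1=\theta E_+-v\ \text{ on }M_{\rm in},\qquad Z_1=-E_--v\ \text{ on }U
\]
are holomorphic, $Y_1-Z_1=E$ on $\mathcal O$, and $\sup|Y_1|+\|Z_1\|_1\leq C\sqrt\eps$.

We have $\Per\Phi=0$. By Lemma~\ref{l:periods} and the implicit function theorem, there is a unique small $y\in\mathcal Y$ with $\Per(e^{Y_1+y}\Phi)=0$. It is $O(\sqrt\eps)$ and depends continuously on $Y_1|_\Gamma$. So, for small $\eps$, the map $Z\mapsto Z_1+y$ sends $\mathcal B$ into itself.

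This map is continuous for locally uniform convergence. Indeed, Proposition~\ref{p:scallop} uses $Z$ only on a compact subset of $U$. The extension of $\gamma$, and hence $E$, then varies continuously on compact subsets of $\mathcal O$. Finally, $E_\pm$ are Cauchy integrals over circles inside $\mathcal O$.

By the Schauder--Tychonoff theorem there is $Z\in\mathcal B$ with $Z=Z_1+y$. For this $Z$ we have $Z+E=Y_1+y$ on $\mathcal O$. Hence $\Phi_Z$ and $e^{Y_1+y}\Phi$ define a single holomorphic null form $\Phi_\eps$ on $M_\eps=M_{\rm in}\cup U_Z$, and its real part is exact. Since $Z=O(\sqrt\eps)$, we have $\Phi_\eps=(\mathrm{Id}+O(\sqrt\eps))\Phi$ throughout $M_\eps$.

\emph{Step 4: conclusion.} Let $X_\eps$ be the primitive of $\Re\Phi_\eps$ which agrees with $X$ at a point of $\Gamma$. By Lemma~\ref{l:criterion} it is a tensile minimal surface with $\kappa=1/\eps$. By Subsection~\ref{sub:models}, path distances in $M_\eps$ and in $M$ are comparable, uniformly in $\eps$. So $X_\eps-X$ has Lipschitz constant $O(\sqrt\eps)$, and the stated estimate follows.

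If $X$ is an embedding, then $X_\eps\circ X^{-1}-\mathrm{id}$ has Lipschitz constant $O(\sqrt\eps)$ on $X(M_\eps)$. Extend it to a map $f:\R^3\to\R^3$ with Lipschitz constant less than $1$. The homeomorphisms $\mathrm{id}+sf$, $0\leq s\leq1$, show that $X_\eps$ is an embedding whose image is ambient isotopic to $X(M_\eps)$. The latter is carried to $X(M)$ by sliding along the collars.

Each boundary component has the number $n$ of cusps chosen in Step~1. If $\partial M$ is connected, we obtain any large $n$ by taking $\eps=\ell_0/(2n)$.
\end{proof}

To deduce the corollary we need a minimal surface in each isotopy class. For orientable surfaces this is a result of Tanaka~\cite{Tanaka}. The general case follows from the Mergelyan method of~\cite{AFL}, and we include the short argument.

\begin{proof}[Proof of Corollary~\ref{c:isotopy}]
Let $X_0:M\to\R^3$ be the inclusion of the given surface, with the induced conformal structure. Let $\Phi_0=2\partial X_0$, and consider the $\C^3$-valued $(1,0)$-vector field $W_0=\overline{\Phi_0}/|\Phi_0|^2$. Then $\Phi_0\cdot\Phi_0=0$ and $\Phi_0\cdot W_0=1$.

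Approximate $\Phi_0$ and $W_0$ uniformly on $\Gamma$ by holomorphic $\Phi_1$ and $W$. Near $\Gamma$, the equation $(\Phi_1+QW)\cdot(\Phi_1+QW)=0$ has a unique small root $Q$, which is a holomorphic quadratic differential. By Lemma~\ref{l:periods} and the implicit function theorem, $e^y(\Phi_1+QW)$ has no real periods for some small $y\in\mathcal Y$. Its real part integrates to a minimal immersion $X$ near $\Gamma$, with $dX$ as close as we wish to $dX_0$ at the points of $\Gamma$.

The maps $X_0+s(X-X_0)$, $0\leq s\leq1$, are then immersions at the points of $\Gamma$ and injective on $\Gamma$. By compactness they all embed one thin regular neighbourhood $M'$ of $\Gamma$. So $X(M')$ is an embedded minimal surface, ambient isotopic to $M'$ and hence to $M$. If it is planar, it is isotopic to a domain in Scherk's minimal graph, and we use that domain instead. Now apply Theorem~\ref{th:dense}.

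The last assertions hold because every compact connected surface with non-empty boundary embeds in $\R^3$, and every tame link bounds a connected Seifert surface.
\end{proof}

\end{document}
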